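\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\def\Eq#1{Eq.~(\ref{#1})}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\sn{\mathrm{sn}}
\def\cn{\mathrm{cn}}
\def\dn{\mathrm{dn}}
\def\DD{\mathcal{D}}
\def\EE{\mathcal{E}}
\def\OO{\mathcal{O}}
\def\FF{\mathsf{F}}

\title{Exact Structure of Condensates in Relativistic $O(N)$ Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The condensate of a highly occupied $O(N)$ scalar theory is believed to
carry maximal charge locally, and to stay inhomogeneous so that its total
charge vanishes. We give exact results on both properties, at any mass and
amplitude. We solve the linear stability problem of a uniform condensate of
arbitrary charge in closed form. In infinite volume only the maximally
charged condensate is stable, and the decay rate vanishes as the square root
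of the charge deficit. We then prove a sharp bound on the mean-field particle
number which a neutral field of given energy can store in a box. For
$N\geq3$, above a critical box size, the only solutions which saturate it are
explicit helices. They account for the equal sharing of power and the
single-axis structure seen in simulations. In a box of side $L$, linear
perturbations of a helix grow at a rate of at most $\OO(1/L)$.
\end{abstract}

\section{Introduction}

Highly occupied scalar fields arise in models of reheating \cite{KLS} and are
a standard testing ground for thermalization. Particle number changes slowly
in these systems, so excess particles collect at small wave number and form a
condensate \cite{BS,POBB}.

When the field has $N\geq2$ components this condensate has internal
structure. Charge domains were seen for $N=2$ in \cite{GNS}. Moore
\cite{Moore} then argued that for every $N\geq2$ the condensate locally
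follows a circle in field space, since a circle stores particles at about
$13\%$ less energy than a straight-line oscillation. A neutral condensate
must then vary in space. His simulations for $N=3,4$ ended with the power
divided equally between $k=0$ and the lowest modes along a single axis. He
also gave a parametric estimate showing that local charge slows the
condensate's decay. Later work has studied the effect of a net charge
\cite{BBCJ}, the excitations of the circular orbit \cite{BPO}, and defect
dynamics \cite{NGB}. Inhomogeneous ground states are also known at large
nonzero charge \cite{HKMW}, which is a different variational problem.

Exact stability results exist at the two extremes of charge. The circle has a
stable spectrum \cite{BPO}. The straight line leads to Lam\'e equations,
solved in \cite{BVHS,GKLS,Kaiser}. The orbits in between have been treated
with Mathieu approximations \cite{ASC,CT}. As far as we know their stability
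has not been determined exactly, and the neutral final state has not been
derived.

We will address both questions. First we find all instability bands and
growth rates of every uniform charged orbit. This replaces the thermodynamic
preference for maximal charge with a dynamical statement, and it gives the
decay rate as a function of charge. Next we optimize over all neutral
configurations in a box, with no ansatz or gradient expansion. For $N\geq3$
the optimum is an exact solution of the field equation with the features
found in \cite{Moore}. Finally we bound the rate at which this solution can
be destabilized.

Section \ref{setup} defines the theory and the particle number. Sections
\ref{local} and \ref{box} state the results and their consequences, and the
appendices contain the proofs. We treat the classical condensate on its own,
without a thermal bath.

\section{General setup}
\label{setup}

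Take the potential $m^2\phi^2/2+\lambda(\phi^2)^2/8$ with $m^2\geq0$, and
write $g=\lambda/4>0$. The field equation and the energy density are
\be
\label{eom}
\ddot\phi=\nabla^2\phi-M^2\phi\,,\quad M^2=m^2+2g\phi^2\,,\qquad
\varepsilon=\tfrac12\langle\dot\phi^2+|\nabla\phi|^2+m^2\phi^2
+g(\phi^2)^2\rangle\,.
\ee
Brackets denote the average over a periodic cube of side $L$, whose lowest
nonzero wave number is $k_0=2\pi/L$. We write $(u,u')=\langle u\cdot
u'\rangle$, $\|u\|^2=(u,u)$ and $h=2g\varepsilon$. The charge densities are
$Q_{ab}=\phi_a\dot\phi_b-\phi_b\dot\phi_a$, with magnitude
$Q^2=\sum_{a<b}Q_{ab}^2$. A configuration is neutral if every $\langle
Q_{ab}\rangle$ vanishes.

Particle number is not exactly conserved, so it needs a definition. (Only
Section \ref{secopt} depends on the choice.) One normally divides the energy
of each mode by its mean-field frequency. This is ambiguous for a large
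condensate, whose mean field oscillates. We remove the ambiguity by using an
exact invariant of the mean-field dynamics.

For $w>0$ let $G=(m^2-\nabla^2+w)^{-1}$ and $\bar r=g\|\phi\|^2$, and define
\be
\label{Fdef}
\FF(w)=\begin{pmatrix}1+g(\phi,G\phi)&g(\phi,G\dot\phi)\\
g(\phi,G\dot\phi)&\bar r-w+g(\dot\phi,G\dot\phi)\end{pmatrix},\qquad
\DD(w)=w+\det\FF(w)\,.
\ee
Expanding the determinant gives
\be
\label{Dexp}
\DD=g\big(\phi,(m^2-\nabla^2+\bar r)G\phi\big)+g(\dot\phi,G\dot\phi)
+g^2\big[(\phi,G\phi)(\dot\phi,G\dot\phi)-(\phi,G\dot\phi)^2\big]\,,
\ee
which is nonnegative and is $\OO(1/w)$ at large $w$. With
$x_+=\max(x,0)$, our particle number density is
\be
\label{ndef}
n=\frac1{\pi g}\int_0^\infty dw\,
\Big[\sqrt w-\sqrt{(w-\DD(w))_+}\,\Big]\,.
\ee
Three properties justify the name.
\begin{enumerate}
\item It is conserved in the mean-field approximation $M^2=m^2+2\bar r$, and
so on every exact solution with spatially uniform $\phi^2$. Indeed, with
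$\nu=w-2\bar r$ we have $\dot\FF_{11}=2\FF_{12}$,
$\dot\FF_{12}=\FF_{22}+\nu\FF_{11}$ and $\dot\FF_{22}=2\nu\FF_{12}$, so
$\det\FF$ is constant. This determinant is the known spectral invariant of
the Garnier system \cite{Garnier}; see \cite{GD} for its use at large $N$.
\item For $g\to0$ and $m>0$, $\DD\simeq2g\sum_k\varepsilon_k/(\omega_k^2+w)$,
and so $n\to\sum_k\varepsilon_k/\omega_k$.
\item At any amplitude it equals the particle number of \cite{Moore} on the
straight line and on the circle. On the helix it equals the action
$\frac1{2\pi}\oint\langle\dot\phi\cdot d\phi\rangle$. We check these facts
below.
\end{enumerate}

\section{Stability of the Local Condensate}
\label{local}

\subsection{Uniform orbits}

A uniform solution with $N\geq2$ moves in a plane in field space. With
$J=gQ$, the variable $r=g\phi^2$ obeys
\be
\label{cubic}
\dot r^2=-4C(r)\,,\qquad C(r)=r^3+m^2r^2-hr+J^2=(r-r_1)(r-r_2)(r-r_3)\,.
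\ee
It oscillates between the turning points $0\leq r_2\leq r_3$, and
$r_1=-(m^2+r_2+r_3)$. The straight line has $r_2=0$. The circle has
$r_2=r_3$, and its charge $Q_{\max}$ is the largest possible at the given
energy. In general
\be
r(t)=r_3-(r_3-r_2)\,\sn^2(\Omega_0t)\,,\qquad\Omega_0^2=r_3-r_1\,,
\ee
with elliptic parameter $(r_3-r_2)/\Omega_0^2$ and period $T=2K/\Omega_0$.
Equivalently $r=-m^2/3-\wp(t)$, with $t$ shifted by half of the imaginary
period. The Weierstrass function has roots $e_i=-m^2/3-r_i$ and invariant
$g_2=4h+4m^4/3$.

For these orbits $\DD=h/X+J^2/X^2$, where $X=m^2+w$. Then \Eq{ndef} gives
\[
\frac{\partial n}{\partial\varepsilon}
=\frac1\pi\int_{-r_1}^\infty\frac{dX}{\sqrt{-C(-X)}}=\frac T\pi\,.
\]
The straight line has period $2T$, so this is the rule
$dn=d\varepsilon/\omega$ of \cite{Moore}. On the circle
$w-\DD=(w-2r)(1+r/X)^2$, and integrating gives $n=r\sqrt{m^2+2r}/g=Q$. We
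also see that $n$ increases strictly with $Q$ at fixed energy, because $\DD$
does. This proves the ordering of the elliptical orbits stated in
\cite{Moore}, for every $m$.

\subsection{Instability bands}

A perturbation of wave number $k$ obeys
\be
\label{lin}
\ddot\delta+(z+M^2)\,\delta+4g\,\phi\,(\phi\cdot\delta)=0\,,\qquad z=k^2\,.
\ee
We call $z$ unstable if a solution grows exponentially. For $0<Q<Q_{\max}$
the two components in the plane of the orbit are coupled, and the orbit
precesses. One would expect infinitely many resonance bands, but there are
only two. Their edges are
\be
\label{edges}
z_i=m^2+r_i+\sqrt{(m^2+r_i)^2+3(r_j-r_l)^2}\,,\qquad\{i,j,l\}=\{1,2,3\}\,.
\ee

To state the growth rates, let $U$ be a root of
\be
\label{curve}
(3m^2-z)\,U^2+12h\,U+36J^2=0\,.
\ee
The roots are $U_-=-6J^2/(h+\Theta)$ and $U_+=6(h+\Theta)/(z-3m^2)$, where
$\Theta=\sqrt{h^2+J^2(z-3m^2)}$. Put $\xi=U-z-m^2$, and define $\kappa$ and
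$a$ by
\begin{align}
\label{kappa}
12z\kappa^2&=W(\xi,z)\equiv12h+(3m^2-z)(m^2+z)+2(z-3m^2)\xi-9\xi^2\,,\\
\label{adef}
\wp(a)&=P\equiv\kappa^2-\xi-m^2/3\,,\qquad
\wp'(a)=\kappa\,(\kappa^2-3P+z)\,.
\end{align}
Appendix \ref{appfloquet} proves the following.

\paragraph{Result 1.}
\textit{Let $0<Q<Q_{\max}$ and $z>0$. Then $0<z_1<z_3<z_2$, and perturbations
in the plane of the orbit are unstable if and only if}
\be
\label{bands}
0<z<z_1\qquad\mbox{or}\qquad z_3<z<z_2\,.
\ee
\textit{With $U=U_-$ in the first band and $U=U_+$ in the second, the growth
rate is}
\be
\label{gamma}
\gamma=\big|\,\mathrm{Re}\,[\kappa-\zeta(a)+2a\,\zeta(T/2)/T]\,\big|\,,
\ee
\textit{where $\zeta$ is the Weierstrass zeta function. For $N\geq3$,
perturbations normal to the plane are unstable if and only if $r_2<z<r_3$.}
\medskip

As $Q\to0$ these bands become the known Lam\'e bands. For $m=0$, in the units
$2r_3=1$ of \cite{GKLS}, they are $0<z<1/2$ and $3/2<z<\sqrt3$. As $Q\to
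Q_{\max}$ every band closes. The circle itself is stable for a familiar
reason. With $\omega^2=m^2+2r$, and $\Sigma$ the generator of rotations in
the $12$ plane, it minimizes the conserved quantity
\[
\varepsilon-\omega\langle Q_{12}\rangle=\tfrac12\big\langle
|\dot\phi-\omega\Sigma\phi|^2+|\nabla\phi|^2+\omega^2\phi_\perp^2
+g(\phi^2-r/g)^2\big\rangle-r^2/2g\,.
\]
Therefore, in infinite volume, \emph{a uniform condensate is linearly stable
if and only if its charge is maximal.} Any charge deficit produces an
instability at arbitrarily long wavelengths.

\subsection{Decay rate versus charge}

At small amplitude the second band sits at $k=\sqrt3\,m$, which identifies it
with the $4\to2$ decay of the condensate. In this band we can write
$P=e_3+(e_2-e_3)\,\sn^2\alpha$ with $0<\alpha<K$, and \Eq{gamma} becomes
\be
\label{gammaZ}
\gamma=|\kappa-\Omega_0Z(\alpha)|\,,\qquad\kappa>0\,,
\ee
with $Z$ the Jacobi zeta function. One check can be done by hand. For
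$m=Q=0$, $2r_3=1$ and $z=1.6$ we get $U=15/8$, $\kappa=0.1825$ and
$\Omega_0Z=0.1468$. So $\gamma=0.0357$, the value tabulated in \cite{GKLS}.

Close to the circle $\Omega_0^2\to m^2+3r$, and the band shrinks to the point
$z_c=m^2+r+\sqrt{(m^2+r)^2+3\Omega_0^4}$. To leading order in the charge
deficit, the largest rate in the band is (Appendix \ref{appfloquet})
\be
\label{sqrtlaw}
\gamma_{\max}\simeq\frac{g\,(3\Omega_0^2-z_c)}{2\Omega_0^2(\Omega_0^2+z_c)}
\sqrt{Q_{\max}^2-Q^2}
\;\;\stackrel{m=0}{=}\;\;
\frac{2\sqrt7-5}{6}\,\omega\,\sqrt{1-\frac{Q^2}{Q_{\max}^2}}\;.
\ee
This is the precise law by which charge shuts off the decay of a coherent
condensate.

\section{The Neutral Condensate in a Box}
\label{box}

\subsection{Helical solutions}

Let $e$ be a constant unit vector in field space, and let $v(\vec x)$ satisfy
\be
\label{vcond}
v^2=1\,,\qquad e\cdot v=0\,,\qquad-\nabla^2v=k_0^2\,v\,.
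\ee
For a constant $r>k_0^2$ define
\be
\label{helix}
\phi=\frac1{\sqrt g}\Big[\sqrt r\;\cn(\Omega t)\,e
+\sqrt{r-k_0^2}\;\sn(\Omega t)\,v(\vec x)\Big]\,,\qquad\Omega^2=m^2+2r\,,
\ee
with elliptic parameter $\mu=k_0^2/\Omega^2$. Then
$M^2=\Omega^2(1-2\mu\,\sn^2)$ is uniform. The identities
$\cn''=(2\mu\,\sn^2-1)\cn$ and $\sn''=(2\mu\,\sn^2-1-\mu)\sn$ show that
\Eq{eom} holds exactly. Such pairs of Lam\'e functions are known solutions of
coupled quartic oscillators \cite{Hioe}; the new point is their extremal
property below.

We call \Eq{helix}, or any time translate of it, a helix. Its frequency is
$\omega=\pi\Omega/2K(\mu)$. Evaluating its energy at $t=0$ gives
\be
\label{pdef}
h=p'(r)\,,\qquad p(x)\equiv x\,(x+m^2)(x-k_0^2)\,.
\ee
Its charge density is
\be
\label{helixQ}
Q_{ab}=g^{-1}\sqrt{r(r-k_0^2)}\;\Omega\,\dn(\Omega t)\,(e_av_b-e_bv_a)\,.
\ee
This has the same magnitude everywhere and averages to zero.

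It is easy to list all helices. The last condition in \Eq{vcond} gives
$v=\sum_{i=1}^3(b_i\cos k_0x_i+c_i\sin k_0x_i)$. Then $v^2=1$ holds exactly
when the six vectors are mutually orthogonal, $|b_i|=|c_i|$, and $\sum
b_i^2=1$. So each axis along which $v$ varies uses two field directions
normal to $e$:
\begin{enumerate}
\item For $N=1,2$ there is no helix.
\item For $N=3,4$ a helix varies along exactly one axis.
\item For $N=5,6$ it can vary along up to two axes, and for $N\geq7$ along
all three. These choices have the same energy and particle number.
\end{enumerate}

\subsection{The optimal state}
\label{secopt}

With $X=m^2+w$ and $Y=X+k_0^2$, define
\be
\label{Dstar}
\DD_*(w)=\frac{hX+S(h)}{XY}\,,\qquad S(h)=\max_{x\geq k_0^2}\,[hx-p(x)]\,.
\ee
Let $n_*(\varepsilon)$ be \Eq{ndef} with $\DD_*$ in place of $\DD$. The
function $p$ is strictly convex for $x\geq k_0^2$. Hence the maximum is at
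$x=k_0^2$ if $\varepsilon\leq\varepsilon_c$, and at the $r$ of \Eq{pdef} if
$\varepsilon>\varepsilon_c$, where
\be
\varepsilon_c=\frac{2k_0^2\,(m^2+k_0^2)}{\lambda}\,.
\ee
Appendix \ref{appbound} proves the following.

\paragraph{Result 2.}
\textit{For every $N$, $m$ and $L$, every neutral configuration of finite
energy has $n\leq n_*(\varepsilon)$. A neutral solution of \Eq{eom} has
$n=n_*$ throughout a time interval if and only if it is a uniform
straight-line oscillation (for $\varepsilon\leq\varepsilon_c$) or a helix
(for $\varepsilon>\varepsilon_c$).}
\medskip

The time interval matters, since other solutions can touch the bound at an
instant. Because $n_*$ is increasing, the solutions in Result 2 also minimize
the energy at fixed particle number. The transition occurs at $r_3=k_0^2$.
This is just where the lowest mode of the box enters the first instability
band of the straight line.

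For $\varepsilon>\varepsilon_c$, \Eq{Dstar} factorizes as
$w-\DD_*=(X+r)^2(Y-\Omega^2)/XY$, and $\partial\DD_*/\partial h=(X+r)/XY$.
Therefore
\be
\frac{dn_*}{d\varepsilon}=\frac1\pi\int_{\Omega^2}^\infty
\frac{dY}{\sqrt{Y(Y-k_0^2)(Y-\Omega^2)}}=\frac1\omega\,.
\ee
The action of a family of periodic solutions obeys the same equation, and the
two agree at $\varepsilon_c$. So $n_*$ is the action of the helix.

Now let the box be large. At fixed action,
$\partial\varepsilon/\partial k_0^2$ is the time average of
$(v\cdot\phi)^2/2$, which tends to $r/4g=n/4\omega$. Thus
\be
\varepsilon=\varepsilon_{\rm circle}(n)+\frac{\pi^2n}{\omega L^2}
+\OO(L^{-4})\,.
\ee
This is the cost of neutrality. By \Eq{helix} and \Eq{helixQ}, the local
charge is maximal and the zero mode holds half of the time-averaged power,
both up to corrections of order $k_0^2/r$. The rest of the power lies in the
modes with $|k|=k_0$, and for $N=3,4$ it lies along one axis. These are the
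features found numerically in \cite{Moore}. The threshold $\varepsilon_c$ and
the multi-axis states for $N\geq5$ are new predictions.

One may ask whether the helix is an artifact of the definition \Eq{ndef}. In
the nonrelativistic theory particle number is unambiguous and exactly
conserved. Appendix \ref{appNR} shows that the minimizers there are again the
helices, and that nearby solutions stay near them for all time.

\subsection{Decay of the helix}

In the relativistic theory no conservation law protects the helix, since its
total charge is zero. However, it is close to a circle at each point, and
this is enough to make any instability slow. Appendix \ref{appgrowth} proves
the following.

\paragraph{Result 3.}
\textit{There is a number $c_*$, independent of $N$, $m$, $\lambda$, $L$ and
$r$, such that every finite-energy solution of \Eq{eom} linearized about a
helix has energy norm $\OO(e^{c_*|t|/L})$.}
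\medskip

The bound covers all wave numbers, including those of the $4\to2$ process. By
contrast, the growth rates of a uniform neutral condensate tend to nonzero
constants as $L\to\infty$. The same is true for $N=1$, where no helix exists.

\section{Discussion}

We have shown that a uniform $O(N)$ condensate with less than maximal charge
is always unstable in a large enough volume, and we have found its bands and
growth rates exactly. For $N\geq3$ we have identified the neutral solutions
which store particles most cheaply, at every box size, and bounded their
growth rates by $c_*/L$. All of this includes the case $m=0$, where the
condensate sets its own frequency.

Some questions remain. Result 2 identifies the state which the thermodynamic
argument selects, but it does not prove that generic initial data relax to
it. For $N=2$ it shows that the bound cannot be maintained above
$\varepsilon_c$, but it does not give the optimal domain wall state. Result 3
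is a linear upper bound, and the true rate may be smaller. Finally, a thermal
bath adds decay channels, and it may lift the degeneracy between one-axis and
multi-axis helices. A simulation with $N\geq5$ could test this.

\appendix

\section{Floquet solutions}
\label{appfloquet}

\paragraph{Reduction to one equation.}
For $\delta$ in the plane of the orbit, put $s=\phi\cdot\delta$,
$u=\dot\phi\cdot\delta$ and $E=\dot\phi\cdot\dot\delta+M^2s$. Since $Q\neq0$,
the vectors $\phi,\dot\phi$ span the plane, so $(s,\dot s,u,E)$ determine
$(\delta,\dot\delta)$. \Eq{lin} becomes
\[
\dot E=-zu\,,\qquad\dot u=E-2M^2s\,,\qquad\ddot s=2E-(z+6M^2-2m^2)s\,.
\]
For $z\neq0$ we eliminate $u$ and $E$. Using $M^2=m^2/3-2\wp$, we get
\be
\label{fourth}
\mathcal Ls\equiv s''''+2zs''-12(\wp s)''-4z\wp s+\beta s=0\,,\qquad
\beta=z^2-\tfrac43m^2z\,.
\ee

\paragraph{Solving it.}
We use Hermite's method \cite{WW,Maier}, which was applied to other
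fourth-order operators in \cite{Forini}. Near its pole,
$\wp=t^{-2}+g_2t^2/20+\OO(t^4)$. Suppose that
$s=t^{-3}+s_{-1}t^{-1}+s_1t+s_2t^2+\ldots$. The coefficients of $t^{-7}$,
$t^{-5}$, $t^{-3}$ and $t^{-1}$ in $\mathcal Ls$ are
\[
0\,,\qquad20z-120s_{-1}\,,\qquad\beta-24\Big(s_1+\frac{g_2}{20}\Big)\,,\qquad
\beta s_{-1}-4z\Big(s_1+\frac{g_2}{20}\Big)\,.
\]
Also $\mathcal Lt^j=\OO(t)$ for every $j\geq2$. Therefore $\mathcal
Ls=\OO(t)$ provided that
\be
\label{laurent}
s=t^{-3}+\frac z6\,t^{-1}+\Big(\frac\beta{24}-\frac{g_2}{20}\Big)t+\OO(t^2)\,.
\ee
Three conditions are met by two coefficients, and this is why the problem is
solvable.

With $P=\wp(a)$ and $P'=\wp'(a)$, take $s=\frac12f''+\frac z6f$, where
\begin{align*}
f&=\frac{\sigma(t+a)}{\sigma(t)\sigma(a)}\,e^{(\kappa-\zeta(a))t}\\
&=e^{\kappa t}\Big[\frac1t-\frac P2\,t-\frac{P'}6\,t^2
+\Big(\frac{g_2}{40}-\frac{P^2}8\Big)t^3+\ldots\Big]\,.
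\end{align*}
The pole terms of $s$ agree with \Eq{laurent}. The $t^0$ and $t^1$ terms
agree if
\[
P'=\kappa(\kappa^2-3P+z)\,,\qquad
3\kappa^4-18\kappa^2P-12\kappa P'-9P^2+3g_2+2z(\kappa^2-P)=\beta\,.
\]
Inserting the first equation in the second, with $\xi=\kappa^2-P-m^2/3$,
gives \Eq{kappa}. A point $a$ with these values exists if
$P'^2=4\prod(P-e_i)$. Using \Eq{kappa}, this condition reduces to
\be
\label{curve2}
(4\xi+z+m^2)\,W(\xi,z)+36\,C(\xi)=0\,.
\ee
The $\xi^3$ terms cancel, and what remains is \Eq{curve}.

When these equations hold, $\mathcal Ls$ is entire and vanishes at $t=0$.
Under shifts by the periods it has the same multipliers as $f$. So $\mathcal
Ls/f$ is elliptic with at most one simple pole. It is then constant, and the
constant is zero. Hence $s$ solves \Eq{fourth}. Its Floquet multiplier is
$\Lambda=\exp[(\kappa-\zeta(a))T+2a\zeta(T/2)]$, which gives \Eq{gamma}.

\paragraph{Completeness.}
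Let $R=r_2+r_3$. From \Eq{cubic},
\[
h=R^2-r_2r_3+m^2R\geq R\,(m^2+\tfrac34R)\,,\qquad
J^2=r_2r_3(m^2+R)\leq\tfrac14R^2(m^2+R)\,.
\]
So $h^2>3m^2J^2$, and $U_\pm$ are real and distinct for $z>0$, $z\neq3m^2$.
When $\kappa\neq0$ on both branches, its two signs give four different pairs
$(a,\kappa)$. Two functions $f$ with the same multipliers on the period
lattice have an elliptic ratio with at most one pole, so they coincide. The
four solutions therefore have different multipliers on the lattice, and they
form a basis.

\paragraph{The sign of $\kappa^2$ decides stability.}
For real $z$, both $\kappa^2$ and $P$ are real. Along physical time $\wp$ and
$\wp'$ are real, and
\[
\frac{f'}f=\kappa+\frac{\wp'(t)-P'}{2(\wp(t)-P)}\,.
\]
If $\kappa^2<0$, then $\kappa$ and $P'$ are imaginary. So
$|f|^2\propto|\wp-P|$ and $|\Lambda|=1$.

If $\kappa^2>0$, then $f'/f$ is real, and so is $\Lambda$. We must exclude
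$\Lambda=\pm1$. Allow $z$ to be complex; $\Lambda(z)$ is locally analytic.
\Eq{lin} gives
$\frac d{dt}\mathrm{Im}(\delta^*\!\cdot\dot\delta)=-\mathrm{Im}\,z\;|\delta|^2$.
After a time $T$, $\delta$ is multiplied by $\Lambda$ and by a real rotation.
Integrating over that time shows that $|\Lambda|=1$ requires real $z$. Now
suppose that $\Lambda=\pm1$ at a point where $\kappa^2>0$. By what we just
showed, $\Lambda$ is not constant. By the open mapping theorem it then takes
nonreal values of unit modulus nearby. These cannot occur at real $z$, where
$\Lambda$ is real, nor at nonreal $z$. So $|\Lambda|\neq1$, and one of the
solutions with $\pm\kappa$ grows.

\paragraph{Band edges.}
By \Eq{curve2}, $W$ vanishes on a branch only if $\xi=r_i$ for some $i$. From
\Eq{cubic} and \Eq{kappa},
\[
W(r_i,z)=-z^2+2(m^2+r_i)z+3(r_j-r_l)^2\,.
\]
Its only positive root is $z_i$, which is simple, and the point $(r_i,z_i)$
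satisfies \Eq{curve2}. Near this point \Eq{curve2} gives $\xi-r_i=\OO(W)$,
hence $W(r_i,z)=\OO(W)$. So $W$ has a simple zero along the branch, and it
changes sign.

At $z_2$ and $z_3$ we have $U=r_i+z_i+m^2>0$, so these zeros lie on $U_+$.
\Eq{edges} gives $0<z_1<R$, so at $z_1$ we have $U=z_1-R\in(-R,0)$. When
$U_+$ is negative it obeys $|U_+|>2h/m^2\geq2R$. So this zero lies on $U_-$.

The ordering of the edges follows from $z_1<R<z_3$ and from
\[
W(r_2,z)-W(r_3,z)=(r_3-r_2)(6m^2+9R-2z)\,.
\]
This is positive at $z_2$, since $z_2\leq3m^2+3r_2+4r_3$. Thus
$W(r_3,z_2)<0$, and $z_3<z_2$.

Finally, $W\simeq-12z^2$ on both branches at large $z$, and $W\to-\infty$ on
both sides of the pole of $U_+$. Hence $\kappa^2>0$ exactly for $0<z<z_1$ on
$U_-$, and exactly for $z_3<z<z_2$ on $U_+$. At the points $z=z_i$ and
$z=3m^2$ the multipliers have unit modulus by continuity. This proves
\Eq{bands}.

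Normal to the plane, \Eq{lin} is the Lam\'e equation
$\ddot\delta=(2\wp+B)\delta$ with $B=-z-m^2/3$. It is unstable exactly for
$e_3<B<e_2$ or $B>e_1$ \cite{WW,Maier}. For $z>0$ this means $r_2<z<r_3$,
which completes the proof of Result 1.

\paragraph{The decay band.}
We have $P=e_3$ at $z_3$ and $P=e_2\leq0$ at $z_2$. Take $\kappa>0$ in
between. As long as $P\leq e_2$, \Eq{adef} gives $P'>0$, so $P$ stays in
$(e_3,e_2)$. Thus $a$ is half of the imaginary period plus $\alpha/\Omega_0$,
with $0<\alpha<K$. There
$\mathrm{Re}[\zeta(a)-2a\zeta(T/2)/T]=\Omega_0Z(\alpha)$, which gives
\Eq{gammaZ}.

Now put $r_3=r+d$ and $r_2=r-d$. To first order in $d$, $P'=2d\,\Omega_0\sin2\alpha$,
while $\kappa^2-3P+z\to\Omega_0^2+z_c$. Hence
\[
\kappa\simeq\frac{2d\,\Omega_0\sin2\alpha}{\Omega_0^2+z_c}\,,\qquad
\Omega_0Z(\alpha)\simeq\frac{d\sin2\alpha}{2\Omega_0}\,.
\]
Also $h=3r^2+2m^2r+d^2$ and $J^2=(r^2-d^2)(m^2+2r)$. At fixed $h$ these give
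$J_{\max}^2-J^2\simeq\Omega_0^2d^2$. Setting $\alpha=\pi/4$ yields
\Eq{sqrtlaw}.

\section{Bounding the particle number}
\label{appbound}

We compare $\DD$ with $\DD_*$ at each $w$. Split $\phi=\phi_0+\phi_1$, where
$\phi_0=\langle\phi\rangle$. Write $\Gamma(u,u')=\|u\|^2\|u'\|^2-(u,u')^2$
and $A=m^2-\nabla^2$.

\paragraph{Energy and neutrality.}
Since $\langle(\phi^2)^2\rangle\geq\langle\phi^2\rangle^2$,
\be
\label{jensen}
\bar h\equiv g\|\dot\phi\|^2+g(\phi,A\phi)+\bar r^2\leq h\,,
\ee
with equality only for uniform $\phi^2$. Neutrality says that
$\phi_0\wedge\dot\phi_0=-\langle\phi_1\wedge\dot\phi_1\rangle$. The right
side does not change if we subtract from $\dot\phi_1$ its projection on the
function $\phi_1$. The Cauchy--Schwarz inequality then gives
\be
\label{gram}
\Gamma(\phi_0,\dot\phi_0)\leq\Gamma(\phi_1,\dot\phi_1)\,.
\ee

\paragraph{Reduction to two levels.}
\Eq{Fdef} makes sense for any nonnegative operator $A$ on a real Hilbert
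space, with $G=(A+w)^{-1}$. Let $\tilde A$ equal $m^2$ on constants and
$m^2+k_0^2$ on their complement. Put $\Delta=(\phi,(A-\tilde A)\phi)\geq0$.
Choose a unit vector $\chi$ in the complement, orthogonal to $\phi_1$ and
$\dot\phi_1$. Replace $A$ by $\tilde A$ and $\dot\phi$ by
$\dot\phi+\sqrt\Delta\,\chi$, and mark the new quantities with a tilde. This
preserves $\bar r$, $\bar h$ and the inequality (\ref{gram}).

Write $\tilde\FF-\FF=g\mathsf N$. Since $\tilde G\geq G$, the matrix $\mathsf
N$ is positive semidefinite, with $\mathsf N_{22}\geq\Delta/Y$. Since $\tilde
G-G\leq(A-\tilde A)/Y^2$, we have $\mathsf N_{11}\leq\Delta/Y^2$. By
\Eq{Fdef}, the adjugate of $\FF$ is $\mathrm{diag}(-w,1)$ plus a positive
semidefinite matrix. Therefore
\be
\label{reduce}
\tilde\DD-\DD=g\,\mathrm{tr}(\mathsf N\,\mathrm{adj}\,\FF)+g^2\det\mathsf N
\geq g(\mathsf N_{22}-w\mathsf N_{11})\geq\frac{g\Delta\,(m^2+k_0^2)}{Y^2}\,.
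\ee

\paragraph{The two-level problem.}
Now $\tilde\DD$ is a rational function of $w$. Partial fractions in \Eq{Dexp}
give
\[
\tilde\DD=\frac{I_0}X+\frac{I_1}Y+\frac{J_0^2}{X^2}+\frac{J_1^2}{Y^2}\,.
\]
Here $J_i^2$ is $g^2$ times the Gram determinant $\Gamma$ of level $i$, so
$J_0^2\leq J_1^2$. The behavior at large $w$ gives $I_0+I_1=\bar h$. Hence
\be
\label{twolevel}
XY\tilde\DD=\bar hX+k_0^2I_0+J_0^2\,\frac YX+J_1^2\,\frac XY\,.
\ee

To bound $I_0$ we evaluate this identity at negative $w$. Suppose that
$\phi_1\neq0$. Then $\tilde\FF_{11}=1+g\|\phi_0\|^2/X+g\|\phi_1\|^2/Y$
vanishes at a point $X=-x$, $Y=-y$, with $y=x-k_0^2$ and $0<y\leq\bar r$. At
that point $\det\tilde\FF=-\tilde\FF_{12}^2\leq0$, which means
$\tilde\DD\leq-(x+m^2)$. By \Eq{twolevel},
\[
k_0^2I_0\leq\bar hx-p(x)-J_0^2\,\frac yx-J_1^2\,\frac xy\,.
\]
Inserting this in \Eq{twolevel} at positive $w$ gives
\be
\label{key}
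XY\tilde\DD\leq\bar hX+\big[\bar hx-p(x)\big]
+k_0^2\Big[J_0^2\Big(\frac1X+\frac1x\Big)
-J_1^2\Big(\frac1Y+\frac1y\Big)\Big]\,.
\ee
Because $J_0^2\leq J_1^2$, the last bracket is at most
$k_0^2J_1^2\,[(XY)^{-1}-(xy)^{-1}]$. For $w>\bar r$ we have $X>y$ and $Y>x$,
so this is negative unless $J_1=0$. Together with \Eq{jensen} and
\Eq{reduce}, this proves
\be
\label{pointwise}
\DD(w)\leq\DD_*(w)\qquad\mbox{for }w>\bar r\,.
\ee
If $\phi_1=0$, then $J_0=0$. Adding a small $\phi_1$ to the two-level data
keeps $J_0\leq J_1$, so \Eq{pointwise} follows by continuity.

It remains to treat $0<w\leq\bar r$. At $w=\bar r$ the matrix $\FF$ is
positive semidefinite, so $\DD_*(\bar r)\geq\DD(\bar r)\geq\bar r$. Since
$\DD_*$ decreases with $w$, we have $\DD_*\geq w$ on this whole range. There
the integrand of $n_*$ takes its largest possible value, $\sqrt w$. So the
integrand of $n$ nowhere exceeds that of $n_*$, and $n\leq n_*$.

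\paragraph{Equality.}
Suppose that $n=n_*$ on a time interval. Then $\DD=\DD_*$ for all large $w$
at each such time. If $\phi_1$ vanishes on the whole interval, the solution
is a uniform straight line with $\DD=h/X$. This equals $\DD_*$ exactly when
$\varepsilon\leq\varepsilon_c$.

Otherwise, pass to a subinterval on which $\phi_1\neq0$. Every inequality
above must be saturated:
\begin{enumerate}
\item $\bar h=h$, so $\phi^2$ is uniform.
\item $\Delta=0$, so $\phi_1$ contains only modes with $|k|=k_0$. Then
$\phi_0$ and $\phi_1$ each obey a linear oscillator equation with a scalar
coefficient.
\item $J_0=J_1=0$, so $\phi=f_0(t)\,e+f_1(t)\,v(\vec x)$ with
$|e|=\|v\|=1$.
\item The point $x>k_0^2$ maximizes $hx-p(x)$. So
$\varepsilon>\varepsilon_c$ and $x=r$, which means
$gf_0^2/r+gf_1^2/(r-k_0^2)=1$.
\end{enumerate}
The last equation is the ellipse traced out by \Eq{helix}. The energy fixes
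the speed along it, and that speed never vanishes. So $f_0$ and $f_1$ are
those of \Eq{helix}, up to a time shift and the sign of $v$.

Next, $2f_0f_1\,e\cdot v+f_1^2v^2$ must be uniform. Its first term contains
only modes with $k^2=k_0^2$, and its second only modes with
$k^2=0,2k_0^2,4k_0^2$. Hence $e\cdot v=0$ and $v^2=1$. The solution is a
helix on the subinterval, and so at all times by uniqueness for the initial
value problem.

Conversely, a helix satisfies conditions 1--4. At $X=-r$ its $\FF_{11}$
vanishes at all times, so $\FF_{12}=\dot\FF_{11}/2$ vanishes too. Every step
is then an equality. This proves Result 2.

\section{Growth around the helix}
\label{appgrowth}

We adapt the conserved quantity which protects the circle, letting the plane
of rotation depend on position. Define
\[
\Sigma=ve^T-ev^T\,,\qquad
\bar\phi=\sqrt{r/g}\,(e\cos\omega t+v\sin\omega t)\,,
\]
so that $\partial_t\bar\phi=\omega\Sigma\bar\phi$. The linearized equation is
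\begin{gather*}
\ddot\delta=\nabla^2\delta-\omega^2\delta-4g\bar\phi(\bar\phi\cdot\delta)
+\mathsf B\delta\,,\\
\mathsf B=\omega^2-M^2+4g(\bar\phi\bar\phi^T-\phi\phi^T)\,.
\end{gather*}

We have $\mu\leq k_0^2/2r<1/2$. Regarded as functions of $\omega t$, both
$\cn(\Omega t)$ and $\sn(\Omega t)$ are $2\pi$-periodic and smooth in
$\mu\in[0,1/2]$. They therefore differ from $\cos\omega t$ and $\sin\omega t$
by $\OO(\mu)$, uniformly in time. It follows that $\sqrt
g\,|\phi-\bar\phi|=\OO(k_0^2/\sqrt r)$. Also $\omega^2$ and $M^2$ both equal
$\Omega^2+\OO(k_0^2)$. So the matrix norm obeys $|\mathsf B|\leq bk_0^2$,
where $b$ is a pure number.

Let $\eta=\dot\delta-\omega\Sigma\delta$, and let $\delta_\perp$ be the part
of $\delta$ normal to $e$ and $v$. Consider
\begin{align*}
\EE_0&=\tfrac12\langle\dot\delta^2+|\nabla\delta|^2+\omega^2\delta^2
+4g(\bar\phi\cdot\delta)^2\rangle
-\omega\langle\dot\delta\cdot\Sigma\delta\rangle\\
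&=\tfrac12\langle\eta^2+|\nabla\delta|^2+\omega^2\delta_\perp^2
+4g(\bar\phi\cdot\delta)^2\rangle\,.
\end{align*}
In its time derivative the terms containing $\bar\phi$ cancel, leaving
\begin{align*}
\dot\EE_0&=\langle\eta\cdot\mathsf B\delta\rangle
+\omega\langle\partial_i\delta\cdot(\partial_i\Sigma)\delta\rangle\\
&=\langle\eta\cdot\mathsf B\delta\rangle
+\omega k_0^2\langle(v\cdot\delta)(e\cdot\delta)\rangle
-2\omega\langle(e\cdot\partial_i\delta)(\partial_iv\cdot\delta)\rangle\,.
\end{align*}
The second line follows by integrating by parts and using \Eq{vcond}. Its
middle term is too large to estimate directly. We cancel it by defining
\[
\EE=\EE_0+\tfrac12k_0^2\langle2\delta^2-(v\cdot\delta)^2\rangle
\;\geq\;\EE_0+\tfrac12k_0^2\|\delta\|^2\,.
\]
Since $v\cdot\dot\delta=v\cdot\eta+\omega\,e\cdot\delta$ and
$\delta\cdot\dot\delta=\delta\cdot\eta$, we find
\[
\dot\EE=\langle\eta\cdot(\mathsf B+2k_0^2-k_0^2vv^T)\delta\rangle
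-2\omega\langle(e\cdot\partial_i\delta)(\partial_iv\cdot\delta)\rangle\,.
\]
By \Eq{vcond}, $\partial_iv$ is normal to $e$ and $v$, and $|\nabla
v|^2=k_0^2$ at every point. Hence
\[
|\dot\EE|\leq(b+2)k_0^2\,\|\eta\|\,\|\delta\|
+2\omega k_0\|\nabla\delta\|\,\|\delta_\perp\|\leq(b+4)\,k_0\,\EE\,.
\]
For a given helix, $\EE^{1/2}$ is equivalent to the $H^1\times L^2$ norm of
$(\delta,\dot\delta)$, uniformly in time. This proves Result 3 with
$c_*=\pi(b+4)$.

\section{Nonrelativistic limit}
\label{appNR}

Put $\phi=(\psi e^{-imt}+\mathrm{c.c.})/\sqrt{2m}$ and average over the fast
phase. This gives the Gross--Pitaevskii energy
\[
H=\Big\langle\frac{|\nabla\psi|^2}{2m}
+\frac g{4m^2}\big(2|\psi|^4+|\psi\cdot\psi|^2\big)\Big\rangle\,,
\]
whose dynamics conserves the charges and $n=\langle|\psi|^2\rangle$. Take
$N\geq3$ and $n>mk_0^2/2g$. Split $\psi=\psi_0+\psi_1$ as before, and let
$n_i=\langle|\psi_i|^2\rangle$ and $S_i=\langle\psi_i\cdot\psi_i\rangle$.

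We have $n_i^2-|S_i|^2=4\Gamma(\mathrm{Re}\,\psi_i,\mathrm{Im}\,\psi_i)$. For
neutral $\psi$, \Eq{gram} therefore gives
\[
n_0^2-n_1^2\leq|S_0|^2-|S_1|^2\leq|S_0+S_1|\,(n_0+n_1)\,.
\]
Thus $|\langle\psi\cdot\psi\rangle|\geq n_0-n_1$, and
\[
H\geq\frac{k_0^2n_1}{2m}+\frac g{4m^2}\big[2n^2+(n_0-n_1)_+^2\big]\,.
\]
The right side is smallest at $n_0-n_1=mk_0^2/2g$. Equality requires that
$\psi_1$ contain only $|k|=k_0$, that $\psi\cdot\psi$ be uniform, and that
$|S_i|=n_i$ with opposite phases. These conditions say that
\[
\psi=e^{i\theta}(\sqrt{n_0}\,e+i\sqrt{n_1}\,v)
\]
with $v$ as in \Eq{vcond}, and such fields do attain the bound. They are the
nonrelativistic limit of \Eq{helix}.

Stability follows by the argument of \cite{CL}. Consider a sequence whose
energy, number and charges tend to those of a minimizer. It is bounded in
$H^1$, so a subsequence converges weakly in $H^1$ and strongly in $L^4$. The
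limit is a minimizer, and convergence of the energy makes the convergence
strong in $H^1$. Since energy, number and charges are conserved, a solution
which starts close enough to the set of helices in $H^1$ stays close to it
for all time.

\end{document}
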